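# Equation-of-state independent limits on the effect of trapped neutrinos in neutron star mergers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutrinos trapped in a neutron star merger remnant change its pressure by several percent in the few equation of state (EOS) models for which the effect has been computed. In this work, we determine analytically how large the effect can be for any thermodynamically stable EOS, including those with muons, pions, hyperons, quarks or phase transitions. We find the exact set of equilibrium states compatible with a given neutrino-free state when the adiabatic index does not exceed $\Gamma$. Let $\epsilon$ be the ratio of neutrino to matter pressure, evaluated at the temperature and chemical potentials of the neutrino-free state. If the matter cools, the relative pressure drop is at most $(27\Gamma\epsilon/64)^{1/2}$. In all cases, also out of equilibrium, it is at most $(2\Gamma\epsilon)^{1/2}$. The exponent and both constants are optimal. Such large drops are confined to narrow density intervals: for any reaction rates, neutrinos reduce the work needed to double the density by a fraction of at most $8\epsilon/3$ for $\Gamma=3$. Temperature and lepton fractions obey bounds that require only the stability of the nuclear sector. Stability does not fix the sign of the pressure or temperature change, and we give a sufficient condition for cooling.

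## 1 Introduction

The remnant of a binary neutron star (BNS) merger contains matter at a few times nuclear saturation density and at temperatures of tens of MeV [1]. Neutrinos need about a second to diffuse out of its core [2], so on dynamical timescales they are part of the fluid. They take up energy and lepton number and modify the pressure that supports the remnant [3]. The size of this modification depends on the EOS of hot and dense matter, which is poorly known [4].

Perego, Bernuzzi and Radice [1] quantified the effect by adding an equilibrium neutrino gas to simulation data at fixed density, energy and lepton number. For the DD2 and SFHo models they found that the temperature decreases by $\lesssim10\%$ and the pressure by $\lesssim5\%$, with transient pressure changes of up to $10\%$. They concluded that trapping is dynamically unimportant. Loffredo et al. [2] included muons and obtained pressure changes of up to $7\%$ for three EOS models. Trapped neutrinos have since been evolved with moment schemes [5,6], together with muons and pions [7], and with five-species transport [8]. Equilibrium is not reached everywhere during the first $2$–$3$ ms [6], and the degree of thermalization is under study [9]. Each of these results refers to particular nuclear models.

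Bounds valid for every EOS have a long history for cold stars [10,11]. They were recently extended to hot matter by Gorda, Kurkela and Malik [12] and by Mroczek [13]. The latter work is the closest to ours in method: it combines stability and causality into an inequality between two arbitrary states, and uses it to test EOS tables against QCD. To our knowledge, no such bound is known for the effect of trapped neutrinos.

In this work we solve the equilibration problem of [1] for all stable EOS at once. We characterize its possible outcomes, derive closed-form limits, and then drop the assumption of equilibrium. No simulations are used, and all the new numbers follow from the formulas by substitution.

Section 2 states our assumptions. Section 3 determines the allowed equilibrium states. Section 4 gives the resulting limits on pressure, temperature and composition, and Section 5 treats finite compressions and arbitrary reaction rates. We conclude in Section 6.

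## 2 Method

### 2.1 Modelling of matter

We set $\hbar=c=k_{\rm B}=1$ and call *matter* everything except the neutrinos. Its baryon density is $n=1/v$, its energy and entropy densities are $e=nE$ and $\sigma=ns$, and its net lepton densities are $\mathbf q=n\mathbf Y$. The first law reads
$$dE=-P\,dv+T\,ds+\boldsymbol\mu\cdot d\mathbf Y .$$
The components of $\boldsymbol\mu$ are the equilibrium neutrino chemical potentials, for example $\mu_{\nu_e}=\mu_{e^-}+\mu_p-\mu_n$. We write $\boldsymbol\eta=\boldsymbol\mu/T$ and $\beta=1/T$. The notation covers three cases:

1. $\mathbf Y=Y_e$ and $\mu_{\nu_\mu}=\mu_{\nu_\tau}=0$, as in [1].
2. $\mathbf Y=(Y_e,Y_\mu)$ and $\mu_{\nu_\tau}=0$, as in [2].
3. $\mathbf Y=Y_e$ with flavor conversions that conserve only the total lepton number, so that the three flavors share one chemical potential.

Our basic assumption is stability.

**(A1)** $E(v,s,\mathbf Y)$ is convex and continuously differentiable, with $P,T>0$ in the states considered.

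This allows any particle content and first-order phase transitions. Two further assumptions are used where indicated.

**(A2)** The adiabatic index $(\partial\ln P/\partial\ln n)_{s,\mathbf Y}$ is at most a constant $\Gamma>1$. That is, $Pv^\Gamma$ is non-decreasing in $v$ at fixed $s$ and $\mathbf Y$.

**(A3)** Matter is a charge-neutral sum of a strongly interacting ("hadronic") sector obeying (A1) and of ideal gases of photons, massless $e^\pm$ and, possibly, muons.

### 2.2 Modelling of the neutrino gas

In equilibrium, neutrinos and antineutrinos of the three flavors $l$, with chemical potentials $\pm\mu_l$, have the pressure
$$P_\nu(T,\boldsymbol\mu)=\sum_l\left[\frac{7\pi^2T^4}{360}+\frac{\mu_l^2T^2}{12}+\frac{\mu_l^4}{24\pi^2}\right].\tag{1}$$
This function is strictly convex for $T>0$ and homogeneous of degree four. With $\sigma_\nu=\partial_TP_\nu$ and $\mathbf q_\nu=\partial_{\boldsymbol\mu}P_\nu$,
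$$e_\nu=3P_\nu,\qquad T\sigma_\nu+\boldsymbol\mu\cdot\mathbf q_\nu=4P_\nu .\tag{2}$$
We consider fully trapped conditions and omit the low-density cutoff used in [1].

The label 0 denotes neutrino-free matter, such as a cell of a simulation with a leakage scheme. The label 1 denotes the matter after equilibration at the same baryon density, total energy and lepton numbers:
$$e_1=e_0-e_\nu(T_1,\boldsymbol\mu_1),\qquad \mathbf q_1=\mathbf q_0-\mathbf q_\nu(T_1,\boldsymbol\mu_1).\tag{3}$$
In case 1 these are the equations solved in [1]. With $P_{\nu,i}=P_\nu(T_i,\boldsymbol\mu_i)$ we define
$$P_{\rm eq}=P_1+P_{\nu,1},\qquad t=\frac{T_1}{T_0},\qquad \epsilon=\frac{P_{\nu,0}}{P_0}.$$
The parameter $\epsilon$ depends only on the neutrino-free state. In Sections 3 and 4, $e_\nu$, $\sigma_\nu$ and $\mathbf q_\nu$ are evaluated at $(T_1,\boldsymbol\mu_1)$.

## 3 Allowed equilibrium states

For two states of a system at the same baryon density, let $\Delta$ denote the value in state 1 minus that in state 0, and define
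$$D=-\Delta\beta\,\Delta e+\Delta\boldsymbol\eta\cdot\Delta\mathbf q,\qquad 
W(p,p')=\int_p^{p'}\left[1-(p/x)^{1/\Gamma}\right]dx\ \ge0 .$$
For the states related by Eq. (3),
$$D=(\beta_1-\beta_0)\,e_\nu+(\boldsymbol\eta_0-\boldsymbol\eta_1)\cdot\mathbf q_\nu ,\tag{4}$$
which is an explicit function of the two temperatures and the chemical potentials.

Our main result is the following. *For every EOS obeying (A1) and (A2), the equilibrium values $(T_1,\boldsymbol\mu_1,P_1)$ satisfy*
$$\frac{W(P_1,P_0)}{T_0}+\frac{W(P_0,P_1)}{T_1}\le D .\tag{5}$$
*Conversely, given state 0, any $(T_1,\boldsymbol\mu_1,P_1)$ with $T_1,P_1>0$ that satisfies Eq. (5) strictly is the unique equilibrium for some smooth EOS obeying (A1) and (A2).* Under (A1) alone, $D\ge0$.

### 3.1 Necessity

Let $i$ and $j$ be two states with the same $v$. Move state $j$ to a volume $v'$ at fixed $s_j$ and $\mathbf Y_j$. By (A2), its pressure at volume $x$ is at least $P_j(v/x)^\Gamma$ for $x>v$, and at most this value for $x<v$. Convexity bounds the energy from below by the tangent plane at state $i$. Hence
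$$E_j-\int_v^{v'}P_j\left(\frac vx\right)^\Gamma dx\ \ge\ E(v',s_j,\mathbf Y_j)\ \ge\ E_i-P_i(v'-v)+T_i(s_j-s_i)+\boldsymbol\mu_i\cdot(\mathbf Y_j-\mathbf Y_i).$$
Choose $v'=v(P_j/P_i)^{1/\Gamma}$. An integration by parts gives $\int_v^{v'}[P_j(v/x)^\Gamma-P_i]\,dx=v\,W(P_j,P_i)$, so
$$e_j-e_i-T_i(\sigma_j-\sigma_i)-\boldsymbol\mu_i\cdot(\mathbf q_j-\mathbf q_i)\ge W(P_j,P_i).\tag{6}$$
Without (A2), the same inequality holds with zero on the right. Equation (6) is the analogue, for a bounded adiabatic index, of the causal two-point inequality of [13]. The argument is a variant of the one used for co-coercivity in convex analysis [14].

The two orderings of the states 0 and 1 give
$$\frac{\Delta e-\boldsymbol\mu_1\cdot\Delta\mathbf q+W(P_0,P_1)}{T_1}\ \le\ \Delta\sigma\ \le\ \frac{\Delta e-\boldsymbol\mu_0\cdot\Delta\mathbf q-W(P_1,P_0)}{T_0}.\tag{7}$$
Eliminating $\Delta\sigma$ yields Eq. (5).

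The equilibrium is unique. Indeed, compare two solutions of Eq. (3). The quantity $D$ formed from their matter states is the opposite of that formed from their neutrino states. The former is non-negative. The latter is positive unless the solutions coincide, because the ideal neutrino gas is strictly stable.

### 3.2 Sufficiency

We construct a crossover between two polytropic phases. Taking the envelope of extremal functions through given data is the idea of convex interpolation [15].

If Eq. (5) is strict, we can choose $\sigma_0,\sigma_1>0$ so that both inequalities in Eq. (7) are strict. For $j=0,1$ define a Gibbs energy per baryon
$$G_j(P,T,\boldsymbol\mu)=v_0\left[e_j+P-W(P_j,P)-T\sigma_j-\boldsymbol\mu\cdot\mathbf q_j\right]-b\left[(T-T_j)^2+|\boldsymbol\mu-\boldsymbol\mu_j|^2\right],$$
where $v_0$ is the common specific volume and $b>0$. At the point $(P_i,T_i,\boldsymbol\mu_i)$ with $i\neq j$, the difference $G_j-G_i$ equals $v_0$ times the excess of the left side of Eq. (6) over the right side, up to $O(b)$. For small $b$ it therefore exceeds some $\delta>0$ at both points.

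Let $\chi$ be a smooth convex function with $\chi(x)=|x|/2$ for $|x|\ge\delta$, and set
$$G=\tfrac12(G_0+G_1)-\chi(G_0-G_1).\tag{8}$$
The EOS is defined by $dG=v\,dP-s\,dT-\mathbf Y\cdot d\boldsymbol\mu$. Near $(P_i,T_i,\boldsymbol\mu_i)$ we have $G=G_i$, so at that point $v=v_0$, $\sigma=\sigma_i$, $\mathbf q=\mathbf q_i$ and $e=e_i$. Both states thus belong to the EOS. The entropy is positive for small $b$.

Since $|\chi'|\le1/2$, Eq. (8) is a concave, non-decreasing function of $(G_0,G_1)$, and its two partial derivatives sum to one. Each $G_j$ has a negative definite Hessian in $(P,T,\boldsymbol\mu)$, and hence so has $G$. Its Legendre transform $E$ therefore obeys (A1).

Each $G_j$ is also affine in $\xi=P^{1-1/\Gamma}$, so $G$ is concave in $(\xi,T,\boldsymbol\mu)$. For two states with equal $s$ and $\mathbf Y$, monotonicity of the gradient gives $\Delta\xi\,\Delta(\partial_\xi G)\le0$. Because $\partial_\xi G=\Gamma vP^{1/\Gamma}/(\Gamma-1)$, this is (A2). The proof is complete.

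The sound speed of this EOS obeys $c_s^2\le\Gamma P/(e+P)$. The construction is thus causal wherever $(\Gamma-1)P\le e$.

### 3.3 Inclusion of charged leptons and photons

Under (A3), each component of $\boldsymbol\eta$ is the sum of a charged-lepton degeneracy parameter and of $(\mu_p-\mu_n)/T$. Charge neutrality then splits $D$ into hadronic, muonic and electron–photon parts,
$$D=D_h+D_\mu+D_{e\gamma},\tag{9}$$
each of them non-negative. The last two are known functions.

The two-state arguments above apply equally to the hadronic sector alone, with the charge fraction in place of $\mathbf Y$. If (A2) is imposed on that sector, the exact allowed set is again given by Eq. (5), with $D_h$ in place of $D$ and with the hadronic pressures in $W$.

## 4 Limits on pressure, temperature and composition

### 4.1 Pressure

Using Eq. (2), we rewrite Eq. (4) as
$$T_0D=T_0\sigma_\nu+\boldsymbol\mu_0\cdot\mathbf q_\nu-(3+1/t)P_{\nu,1}.\tag{10}$$
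The tangent plane to $P_\nu$ at $(T_1,\boldsymbol\mu_1)$ lies below $P_\nu(\lambda T,\lambda\boldsymbol\mu)=\lambda^4P_\nu(T,\boldsymbol\mu)$. Therefore, for every $(T,\boldsymbol\mu)$ and $\lambda>0$,
$$T\sigma_\nu+\boldsymbol\mu\cdot\mathbf q_\nu\le\lambda^3P_\nu(T,\boldsymbol\mu)+3P_{\nu,1}/\lambda .\tag{11}$$
Let $k=3t/(1+3t)$. We apply Eq. (11) at $(T_0,\boldsymbol\mu_0)$, first with $\lambda=k$, and then with $\lambda=4k/3$ together with $D\ge0$. This gives
$$T_0D\le k^3P_{\nu,0},\qquad P_{\nu,1}\le(4k/3)^4P_{\nu,0}.\tag{12}$$

Let $P_>=\max(P_0,P_1)$. For $x\ge p$ we have $1-(p/x)^{1/\Gamma}\ge(1-p/x)/\Gamma$. For $x\le p$ we have $(p/x)^{1/\Gamma}-1\ge\ln(p/x)/\Gamma\ge(1-x/p)/\Gamma$. Both values of $W$ in Eq. (5) are thus at least $(P_1-P_0)^2/(2\Gamma P_>)$, and
$$(P_1-P_0)^2\le\kappa(t)\,\Gamma P_>P_{\nu,0},\qquad \kappa(t)=\frac{2t}{1+t}\left(\frac{3t}{1+3t}\right)^3 .\tag{13}$$
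Solving for $P_1$ and adding $P_{\nu,1}$, we obtain
$$-z\ \le\ \frac{P_{\rm eq}-P_0}{P_0}\ \le\ \frac z2\left(z+\sqrt{4+z^2}\right)+\left(\frac{4k}{3}\right)^4\epsilon,\qquad z=\sqrt{\kappa\,\Gamma\epsilon}.\tag{14}$$
Both $k$ and $\kappa$ increase with $t$. *One may therefore take $\kappa=27/64$ and $k=3/4$ whenever the matter does not heat up, and $\kappa=2$ and $k=1$ always.*

These constants cannot be lowered. Fix $t$, choose $\boldsymbol\mu_1=k\boldsymbol\mu_0$, and let $|\boldsymbol\eta_0|\to\infty$. Only the $\mu_l^4$ terms of Eq. (1) survive, and Eq. (10) gives
$$T_0D/P_{\nu,0}\to4k^3-(3+1/t)k^4=k^3 .$$
If also $\epsilon\to0$, both values of $W$ are asymptotic to $(P_1-P_0)^2/(2\Gamma P_0)$, and $P_{\nu,1}/P_0=O(\epsilon)$ is negligible compared with $z$. By Section 3.2, both sides of Eq. (14) are then asymptotically attained.

Strong degeneracy is not needed to come close. For any $\boldsymbol\eta_0$, take $\boldsymbol\eta_1=\boldsymbol\eta_0$ and $t=4/5$. Then $T_0D=3t^3(1-t)P_{\nu,0}$, which corresponds to replacing $\kappa$ by $6t^4(1-t)/(1+t)=0.273$. For small $\epsilon$, pressure changes of $80\%$ of $\sqrt{27\Gamma\epsilon/64}$ thus occur at every degeneracy. In particular, no bound linear in $\epsilon$ holds for all EOS.

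### 4.2 Temperature

We now assume (A1) and (A3), but not (A2). Let $\zeta=\mu_{e^-}/T$. The pressure of electrons, positrons and photons is
$$P_{e\gamma}=T^4\left(\frac{11\pi^2}{180}+\frac{\zeta^2}{6}+\frac{\zeta^4}{12\pi^2}\right).\tag{15}$$
With $y=3\zeta^2/\pi^2$, their heat capacity per unit volume at fixed net density is
$$\frac{c_V}{\pi^2T^3}=\frac{11}{15}+\frac y9-\frac{4y}{9(1+y)}=\frac{28}{45}+\frac{(y-1)^2}{9(1+y)}\ \ge\ \frac{28}{45}.$$

Let $\Psi(\beta,\zeta)=\beta P_{e\gamma}$, whose gradient is $(-e_{e\gamma},q_e)$. Then $D_{e\gamma}$ is the Hessian form of $\Psi$ on the vector $(\Delta\beta,\Delta\zeta)$, averaged over the segment that joins the two states. Minimizing this form over its second argument gives
$$(\Delta\beta)^2\left(\Psi_{\beta\beta}-\Psi_{\beta\zeta}^2/\Psi_{\zeta\zeta}\right)=(\Delta\beta)^2\,T^2c_V .$$
Since $T^2d\beta=-dT$, Eq. (9) implies
$$D\ \ge\ D_{e\gamma}\ \ge\ |\Delta\beta|\left|\int_{T_0}^{T_1}c_V\,dT\right|\ \ge\ \frac{7\pi^2}{45}\,T_0^3\,\frac{(1-t)(1-t^4)}{t}.\tag{16}$$

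For $t\le1$ we combine this with Eq. (12):
$$\frac{7\pi^2}{45}\,\frac{(1-t)(1-t^4)(1+3t)^3}{27\,t^4}\le\frac{P_{\nu,0}}{T_0^4}.\tag{17}$$
The left side decreases on $(0,1]$, so Eq. (17) gives a lower limit $t_-$.

For $t\ge1$ we expand Eq. (4), writing $\eta_l$ for the equilibrium degeneracies:
$$\frac{D}{T_1^3}=-\frac{7\pi^2}{40}(t-1)+\sum_l\left[\frac{\eta_{l,0}\eta_l}{6}-\frac{(3t-1)\eta_l^2}{12}\right]+\frac1{\pi^2}\sum_l\left[\frac{\eta_{l,0}\eta_l^3}{6}-\frac{(1+3t)\eta_l^4}{24}\right].$$
The two brackets are largest at $\eta_l=\eta_{l,0}/(3t-1)$ and $\eta_l=3\eta_{l,0}/(1+3t)$, respectively. Together with Eq. (16), this gives
$$\frac{7\pi^2}{360}(t-1)\left(17-\frac{8}{t^4}\right)\le\sum_l\left[\frac{\eta_{l,0}^2}{12(3t-1)}+\frac{9\,\eta_{l,0}^4}{8\pi^2(1+3t)^3}\right].\tag{18}$$
The left side increases with $t$ and the right side does not, so Eq. (18) gives an upper limit $t_+$.

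Table 1 lists both limits. For non-degenerate neutrinos, $0.81\le t\le1$. The lower value is close to the best possible. For $\zeta=0$ and $\boldsymbol\eta=0$ in both states,
$$D_h=\frac{\pi^2T_0^4}{360}\,\Delta\beta\,(43t^4-22),$$
so by Section 3.3 every $t$ between $(22/43)^{1/4}\simeq0.846$ and 1 occurs for some hadronic EOS.

### 4.3 Lepton fractions

Let $\boldsymbol\mu'$ be $\boldsymbol\mu_0$ with its $j$-th component shifted by an amount $d$ that has the sign of $q_{\nu,j}$. Equation (11) at $(T_0,\boldsymbol\mu')$ with $\lambda=k$ reads
$$T_0D+|d\,q_{\nu,j}|\le k^3P_\nu(T_0,\boldsymbol\mu').$$
We use $D\ge0$ and choose $|d|=3T_0/2$. Then
$$|\Delta Y_j|\le C_Y\frac{T_0^3}{n},\qquad C_Y=\frac23\,k(t_+)^3\,\frac{P_\nu(T_0,\boldsymbol\mu')}{T_0^4},\tag{19}$$
where the worst case is $|\mu'_j|=|\mu_{j,0}|+3T_0/2$.

**Table 1.** Limits valid for every stable hadronic EOS in cases 1 and 2 of Section 2.1. The first column gives upper bounds on the degeneracies in the neutrino-free state. Entries are rounded outwards and can be checked by substitution in Eqs. (1), (13) and (17)–(19).

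| $(\lvert\eta_{\nu_e}\rvert,\lvert\eta_{\nu_\mu}\rvert)$ | $P_{\nu,0}/T_0^4$ | $t_-$ | $t_+$ | $\kappa(t_+)$ | $C_Y$ |
|---|---|---|---|---|---|
| (0, 0) | 0.576 | 0.81 | 1 | 27/64 | 0.23 |
| (1, 0) | 0.664 | 0.79 | 1.03 | 0.44 | 0.37 |
| (2, 0) | 0.977 | 0.75 | 1.09 | 0.47 | 0.67 |
| (3, 0) | 1.668 | 0.69 | 1.17 | 0.51 | 1.26 |
| (3, 3) | 2.760 | 0.62 | 1.27 | 0.56 | 1.69 |

For example, $n=0.32\ {\rm fm^{-3}}$, $T_0=50$ MeV and the third row give $|\Delta Y_e|<0.035$. This is comparable to the antineutrino fractions of $0.02$–$0.05$ reported in [1].

### 4.4 Sign of the effect

In [1], $T_1<T_0$ was deduced from $\partial e/\partial T>0$, and a lower pressure was expected because neutrinos are relativistic. These arguments leave out the change of composition, and neither conclusion holds for a general EOS.

As an example with physical electrons and photons, consider case 1 with
$$T_0=T_1=50\ {\rm MeV},\qquad \zeta_0=3,\qquad \eta_0=-2,\qquad \eta_1=-1 .$$
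At $n=0.32\ {\rm fm^{-3}}$ this corresponds to $Y_e\simeq0.1$. We have $q_\nu=-0.1836\,T^3$. Lepton number conservation reads
$$\zeta_1^3+\pi^2\zeta_1=27+3\pi^2+(1+\pi^2)/2,$$
so $\zeta_1=3.1424$. With $T^4=0.8134\ {\rm MeV\,fm^{-3}}$,
$$TD_h=0.1836\,(1-0.1424)\,T^4=0.128\ {\rm MeV\,fm^{-3}}.$$

Take $\Gamma=3$ and an initial hadronic pressure of 30, in ${\rm MeV\,fm^{-3}}$. For final hadronic pressures of 33 and 27, the sum of the two values of $W$ is $0.095$ and $0.105$, respectively. Both are below $0.128$, so both outcomes occur for some smooth hadronic EOS. Leptons and photons contribute $2.27$ to the pressure before equilibration and $3.04$ after it.

*The same neutrino-free state can therefore gain $11.7\%$ or lose $6.9\%$ of its pressure, at unchanged temperature.* The inequalities are strict, so by continuity some $T_1>T_0$ is also realized.

Cooling does follow from one more physical property. *In case 1, let $-3\pi/2\le\eta_0<0$, and suppose that the entropy of matter at fixed $n$ and $T_0$ does not decrease when $Y_e$ is raised within the range allowed by Eq. (19). Then $T_1<T_0$.* By the Maxwell relation $\partial s/\partial Y_e=-\partial\mu_{\nu_e}/\partial T$, the entropy condition says that heating does not raise $\mu_{\nu_e}$. A decrease of $\mu_{\nu_e}$ on heating is what makes antineutrinos dominant in [1].

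To prove this, suppose $T_1\ge T_0$. Equation (4) and $D\ge0$ give $(\eta_0-\eta_1)q_\nu\ge0$. Since $q_\nu$ has the sign of $\eta_1$, it follows that $q_\nu\le0$, so $Y_e$ does not decrease. Entropy also grows with temperature, and hence $\sigma_1\ge\sigma_0$. Equation (6) with $(i,j)=(0,1)$ then requires $e_\nu\le|\mu_0q_\nu|$. On the other hand,
$$\frac{e_\nu}{T_1^4}=\frac{(\pi^2+\eta_1^2)^2}{8\pi^2}+\frac{\pi^2}{20}>\frac{|\eta_1|(\pi^2+\eta_1^2)}{4\pi}=\frac{3\pi}{2}\frac{|q_\nu|}{T_1^3}.$$
Thus $e_\nu>(3\pi/2)\,T_1|q_\nu|\ge|\mu_0q_\nu|$, a contradiction.

## 5 Compression and departures from equilibrium

We now allow the neutrinos to have isotropic but otherwise arbitrary occupation numbers, with densities $e_\nu$, $\sigma_\nu$ and $\mathbf q_\nu$. The matter, still labelled 1, remains in internal thermal equilibrium. We consider a fluid element that exchanges neither heat nor particles with its surroundings. About the reactions we assume only that they conserve energy and the lepton numbers of Section 2.1, and that they do not decrease the total entropy.

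The Fermi–Dirac distribution minimizes the grand potential [16]. For all $T>0$ and $\boldsymbol\mu$,
$$e_\nu-T\sigma_\nu-\boldsymbol\mu\cdot\mathbf q_\nu\ge-P_\nu(T,\boldsymbol\mu).$$
Let 0 be any neutrino-free state with the baryon density and lepton numbers of the element. We evaluate the last inequality at $(\lambda T_0,\lambda\boldsymbol\mu_0)$, divide by $\lambda$, and add Eq. (6). With $u=e_1+e_\nu$ and $\sigma_{\rm tot}=\sigma_1+\sigma_\nu$,
$$u-e_0-T_0(\sigma_{\rm tot}-\sigma_0)\ \ge\ W(P_1,P_0)+\left(1-\frac1\lambda\right)e_\nu-\lambda^3P_{\nu,0}.\tag{20}$$
Without (A2), the term $W$ is dropped.

### 5.1 Relaxation at fixed density

If the element starts from state 0 and keeps its density, the left side of Eq. (20) is non-positive at all times. The choices $\lambda=1$ and $\lambda=4/3$ give
$$W(P_1,P_0)\le P_{\nu,0},\qquad e_\nu/3\le(4/3)^4P_{\nu,0}.$$
Hence *the total pressure obeys Eq. (14), with $\kappa=2$ and $k=1$, throughout the relaxation, for any reaction rates and neutrino spectra.* The constant is optimal by Section 4.1.

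### 5.2 Work of compression

Let the element be compressed from $n_A$ to $n_B$, starting either without neutrinos or in equilibrium with them. As state 0 we take, at each density, the neutrino-free state with the initial total entropy per baryon of the element. These states form an adiabat. Let $w=\int_{v_B}^{v_A}P_0\,dv$ be the work per baryon along it, and let $w_\nu=u_B/n_B-u_A/n_A$ be the actual work.

Equation (20) with $\lambda=1$ gives $u\ge e_0-P_{\nu,0}$ at all times. For an equilibrium state with $\sigma_{\rm tot}=\sigma_0$, Eq. (6) with $(i,j)=(1,0)$ and Eq. (2) give $e_0-e_1\ge4P_{\nu,1}$. Such a state therefore obeys
$$P_{\nu,1}\le e_0-u\le P_{\nu,0}.\tag{21}$$
This is a finite version of the theorem of small increments [16]. In particular $u_A\le e_{0,A}$, and so
$$w_\nu\ \ge\ w-\left(\frac{P_{\nu,0}}{n}\right)_B .\tag{22}$$
*Equation (22) holds for every stable EOS, every compression history and all reaction rates.*

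For a reversible compression, Eq. (21) also gives $w_\nu\le w+(P_{\nu,0}/n)_A$. If in addition the element is initially cold enough that $P_{\nu,0}$ is negligible at $n_A$, then $w-w_\nu$ lies between $(P_{\nu,1}/n)_B$ and $(P_{\nu,0}/n)_B$. Equation (22) is then saturated to leading order in the neutrino content.

With (A2), $P_0(v)\ge P_{0,B}(v_B/v)^\Gamma$ for $v\ge v_B$. Integrating this to bound $w$ from below, we find
$$\frac{w-w_\nu}{w}\ \le\ \frac{(\Gamma-1)\,\epsilon_B}{1-(n_A/n_B)^{\Gamma-1}} .\tag{23}$$
For $\Gamma=3$ and $n_B=2n_A$, the right side is $8\epsilon_B/3$.

The mean softening is thus linear in $\epsilon$, although the local one need not be. In a reversible compression, a relative pressure deficit of at least $f$ with respect to the neutrino-free adiabat can persist from $n_A$ to $n_B$ only if
$$1-(n_A/n_B)^{\Gamma-1}\le(\Gamma-1)\,\epsilon_B/f .$$
A deficit of order $\sqrt\epsilon$ is therefore confined to a relative density interval of order $\sqrt\epsilon$.

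**Table 2.** Limits for three illustrative states in case 1, with $\Gamma=3$. The inputs are round values representative of merger remnants, not simulation data. The local range follows from Eq. (14) and Table 1. The last column is Eq. (23) for a doubling of the density that ends in the given state.

| Region | $T_0$ [MeV] | $P_0$ [MeV fm$^{-3}$] | $\lvert\eta_0\rvert$ | $\epsilon$ | Local pressure change | Mean softening |
|---|---|---|---|---|---|---|
| Core | 20 | 100 | 3 | $3.5\times10^{-4}$ | $-2.4\%$ to $+2.4\%$ | $\le0.1\%$ |
| Annulus | 30 | 30 | 2 | $3.4\times10^{-3}$ | $-7.0\%$ to $+7.6\%$ | $\le1.0\%$ |
| Hot spot | 50 | 30 | 2 | $2.6\times10^{-2}$ | $-20\%$ to $+25\%$ | $\le7.1\%$ |

Raising $\Gamma$ to 4 multiplies $z$ by $1.15$ and the last column by $9/7$.

## 6 Summary and conclusions

We determined the effect that trapped neutrinos can have on merger matter without choosing a nuclear model. Up to its boundary, Eq. (5) is the exact set of outcomes allowed by stability and a bound on the adiabatic index. It yields pressure limits with optimal constants. The known thermodynamics of electrons and photons adds limits on the temperature and lepton fractions that hold for any stable hadronic sector.

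These results show which of the numerical findings of [1,2] are general. The smallness of the mean softening is. For any stable EOS and any reaction rates, neutrinos lower the compression work by at most $P_{\nu,0}/n$ per baryon, which is below one percent for the annulus conditions of Table 2. The few-percent size of the local pressure change, its sign, and the decrease of the temperature depend on the model. Near a sufficiently sharp crossover, the local pressure change can be of order $\sqrt{P_0P_{\nu,0}}$ and of either sign. Conclusions drawn from nucleonic tables should therefore be rechecked for an EOS with a phase transition.

Our analysis has three limitations. First, the limits are worst cases. The EOS that approach them are not fitted to nuclear data, and constraints such as those of [12,13] may exclude some of them. Second, we measure the effect of neutrinos alone, with all other species present in both of the compared states. Third, the results concern individual fluid elements on times shorter than the diffusion time. Their consequences for the gravitational-wave signal and for the lifetime of the remnant still require a dynamical calculation.

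## References

[1] A. Perego, S. Bernuzzi, D. Radice, Eur. Phys. J. A **55**, 124 (2019), arXiv:1903.07898

[2] E. Loffredo, A. Perego, D. Logoteta, M. Branchesi, Astron. Astrophys. **672**, A124 (2023), arXiv:2209.04458

[3] J. Kaplan et al., Astrophys. J. **790**, 19 (2014), arXiv:1306.4034

[4] M. Oertel, M. Hempel, T. Klähn, S. Typel, Rev. Mod. Phys. **89**, 015007 (2017), arXiv:1610.03361

[5] F. Zappa, S. Bernuzzi, D. Radice, A. Perego, Mon. Not. Roy. Astron. Soc. **520**, 1481 (2023), arXiv:2210.11491

[6] P.L. Espino et al., Phys. Rev. Lett. **132**, 211001 (2024), arXiv:2311.00031

[7] M.A. Pajkos, E.R. Most (2024), arXiv:2409.09147

[8] H. Gieg, R. Jaeger, M. Ujevic, T. Dietrich (2026), arXiv:2604.14225

[9] M.G. Alford, L. Brodie, F. Foucart, A. Haber (2026), arXiv:2603.06788

[10] C.E. Rhoades, R. Ruffini, Phys. Rev. Lett. **32**, 324 (1974)

[11] O. Komoltsev, A. Kurkela, Phys. Rev. Lett. **128**, 202701 (2022)

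[12] T. Gorda, A. Kurkela, T. Malik (2026), arXiv:2611.14331

[13] D. Mroczek (2026), arXiv:2612.33592

[14] J.-B. Baillon, G. Haddad, Israel J. Math. **26**, 137 (1977)

[15] A.B. Taylor, J.M. Hendrickx, F. Glineur, Math. Program. **161**, 307 (2017)

[16] L.D. Landau, E.M. Lifshitz, *Statistical Physics, Part 1*, 3rd edn. (Pergamon, Oxford, 1980)
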